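\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\Id{\mathrm{Id}}
\def\g{\mathfrak g}

\begin{document}

\title[Expansion and the Anderson-Bernoulli model]
{An elementary proof of expansion and smoothness for the Anderson-Bernoulli model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Bourgain's theorem that the 1D Anderson-Bernoulli model has a $C^k$ integrated density of states for a class of small algebraic couplings. The underlying expansion property is proved rather than quoted, and no restriction on the energy is needed.
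\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $\mathcal N(E)$ be the integrated density of states of the operator
$$
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda V_n\psi_n \quad\text{on } \ell^2(\mathbb Z),
$$
where the $V_n$ are independent, uniformly distributed signs. The function $\mathcal N$ is H\"older continuous \cite{C-K-M}, \cite{S-V-W}, and an argument of Halperin \cite{S-T} limits the exponent when $\lambda$ is large. Inside $]-2,2[$, Bourgain showed first that the exponent tends to $1$ as $\lambda\to0$ \cite{B2}, and then that $\mathcal N$ is $C^k$ for suitable algebraic $\lambda$ \cite{B3}. We prove this last result in the following form.

\begin{thm}
For all $C>0$ and $k\in\mathbb Z_+$ there is $\lambda_0=\lambda_0(C,k)>0$ such that $\mathcal N\in C^k(\mathbb R)$ whenever
\begin{itemize}
\item[(0.1)] $|\lambda|<\lambda_0$;
\item[(0.2)] $\lambda$ is algebraic of degree less than $C$, and the coefficients of its minimal polynomial in $\mathbb Z[X]$ are at most $|\lambda|^{-C}$ in modulus;
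\item[(0.3)] some conjugate $\lambda'$ of $\lambda$ satisfies $|\lambda'|\geq1$.
\end{itemize}
\end{thm}
\setcounter{equation}{3}

In \cite{B3} the energy is kept at a fixed distance inside $]-2,2[$. Here the edges of the spectrum are included.

The group $G=SL_2(\mathbb R)$ acts on the projective line $\mathbb T=\mathbb R/\pi\mathbb Z$ by maps $\tau_g$, with $\tau_g'(\theta)=|g(\cos\theta,\sin\theta)|^{-2}$. It acts unitarily on $L^2(\mathbb T)$ by $\rho_gf=(\tau_{g^{-1}}')^{1/2}f\circ\tau_{g^{-1}}$. Our starting point is that of \cite{B3}: the transfer matrices $g_\pm=\left(\begin{smallmatrix}E\pm\lambda&-1\\1&0\end{smallmatrix}\right)$ have quotients
\be\label{h}
h_1=g_+g_-^{-1}=\begin{pmatrix}1&2\lambda\\0&1\end{pmatrix},\qquad
h_2=g_+^{-1}g_-=\begin{pmatrix}1&0\\2\lambda&1\end{pmatrix}
\ee
that do not depend on $E$, and these expand at high frequencies.

\begin{proposition}\label{P1}
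Assume {\rm(0.2), (0.3)} and that $|\lambda|$ is small in terms of $C$. There is a projection $\Pi$ onto finitely many Fourier modes, depending on $\lambda$, such that for all $f\in L^2(\mathbb T)$
$$
\|f\|_2\leq 2\|\Pi f\|_2+6|\lambda|^{-1/5}\max_{i=1,2}\|f-\rho_{h_i}f\|_2 .
$$
\end{proposition}

In \cite{B3} such an estimate is deduced from the restricted spectral gap theorem of Bourgain and Yehudayoff \cite{B-Y}. That theorem comes from an iterated flattening lemma, which rests on a product theorem in $G$ and in turn on the discretized sum-product theorem. We quote none of these results. If Proposition \ref{P1} fails, one obtains a single approximate subgroup of small volume that contains many exact words of every length up to a certain bound (\S2). Such words fill a ball after boundedly many multiplications (\S1), which is a contradiction.

The passage to the Theorem is also shorter (\S3). Proposition \ref{P1} gives a coercivity inequality in $H^s$, and this yields a Taylor expansion of the rotation number. It replaces the smoothing estimates, the large deviation theory and the Thouless formula used in \cite{B3}.

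Several ideas are borrowed. The use of (0.3) to get a free group is from \cite{B3}, after \cite{Br}, \cite{L-U}, and the separation of words is from \cite{G-J-S}. The outline of \S2 is that of \cite{B-G}, \cite{B-Y}, and Lemma \ref{L3} is the Balog-Szemer\'edi-Gowers argument in the manner of \cite{S-S-V}, \cite{Ta}. Lemma \ref{L1} is a variant of \cite[Theorem 6]{B1}. Its proof adapts the elimination method of Edgar and Miller \cite{E-M} as discretized by O'Regan, Shmerkin and Wang \cite{O-S-W}, who introduced the use of integer translates to force a relation. Generating a ball through the adjoint action is the strategy of \cite{dS}, \cite{H-dS}, and our descent through the scales is of Solovay-Kitaev type. Sobolev spaces are used for related transfer operators in \cite{B-Q}, \cite{Le}. Only textbook facts are used without proof, chiefly van der Corput's lemma, Sturm oscillation and the Fredholm alternative.

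\section{\bf Bounded generation}

By symmetry we take $\lambda>0$. The pair $h_1,h_2$ is free. Indeed, replacing $\lambda$ by $\lambda'$ does not change the relations. Since $|2\lambda'|\geq2$, nonzero powers of $h_1$ then map $\{(x,y)\in\mathbb C^2:|x|<|y|\}$ into $\{|x|>|y|\}$ and those of $h_2$ do the reverse, so ping-pong applies. Put
\be\label{gens}
R=[\lambda^{-1/5}],\qquad g_r=h_1^rh_2h_1^{-r}\quad(1\leq r\leq R).
\ee
The $g_r$ freely generate a group $\Gamma$, and $\|g_r^{\pm1}\|\leq2$ for small $\lambda$. Word length refers to these generators. Let $\mu$ be the uniform probability measure on $\{g_r^{\pm1}\}$, with convolution powers $\mu^{(j)}$.

Let $F$ be a fixed integer polynomial in the entries of a fixed number of words of length at most $2j$. Then
\be\label{sep}
F=0\quad\text{or}\quad |F|\geq R^{-Dj}.
\ee
To see this, note that the entries of $g_r^{\pm1}$ are integer polynomials in $\lambda$ of degree at most $3$ with coefficients $O(R^2)$. So $F=p(\lambda)$, where $p\in\mathbb Z[X]$ has degree $n=O(j)$ and coefficients $R^{O(j)}$. Let $a$ be the leading coefficient of the minimal polynomial of $\lambda$ and $\lambda_i$ its roots. If $F\neq0$, the resultant $a^n\prod_ip(\lambda_i)$ is a nonzero integer. Since $|a|,|\lambda_i|\leq1+\lambda^{-C}=R^{O(1)}$, \eqref{sep} follows. Only finitely many $F$ occur below, so one constant $D=D(C)\geq1$ serves for all of them.

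In \S\S1 and 2 we work along a sequence of pairs $(\lambda,\delta)$ with
\be\label{seq}
\lambda\to0,\qquad L=\Big[\frac{\log(1/\delta)}{\log R}\Big]\to\infty ,
\ee
and assertions are made far out in the sequence. We write $X\lesssim Y$ for $X=O(Y)$, $X\lessapprox Y$ for $X\leq\delta^{-o(1)}Y$, and $X\approx Y$ if $X\lessapprox Y\lessapprox X$. Thus $c^L\approx1$ for every constant $c>0$, and $R^j\approx1$ if $j=o(L)$. The ball $B_r=\{g\in G:\|g-1\|\leq r\}$ is symmetric, and its Haar measure $|B_r|$ is comparable to $r^3$ for $r\leq1$.

\begin{proposition}\label{P2}
Let $W\ni1$ be a symmetric set of words of length at most $2L$. Assume that $\mu^{(2j)}(W)\geq\beta$ for $1\leq j\leq L$, where $\frac12\geq\beta\approx1$. Then
$$
B_{\delta^{1/10}}\subset W^\ell B_\delta\quad\text{for some }\ell=\ell(C).
$$
\end{proposition}

We first treat real numbers. For $A\subset\mathbb R$, let $\langle A\rangle_n$ be the set of sums of at most $n$ terms $\pm a_1\cdots a_i$ with $0\leq i\leq n$ and $a_1,\dots,a_i\in A$. The empty product is $1$.

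\begin{lemma}\label{L1}
For $0<\alpha\leq1$ there is $n_0$ such that the following holds for small $\ve$. If $A\subset[0,1]$ is $\ve$-separated and $\#A\geq\ve^{-\alpha}$, there is $q\in[\ve^{n_0},1]$ such that each point of $[-q,q]$ is within $q\ve^{\alpha/3}$ of $\langle A\rangle_{n_0}$.
\end{lemma}

\begin{proof}
Constants depend only on $\alpha$. Among closed intervals of length at least $\ve$, let $I$ maximize $\#(A\cap I)|I|^{-\alpha/2}$. Comparison with $[0,1]$ gives $\#(A\cap I)\geq\ve^{-\alpha/2}$. Hence $I=[a,a+d]$ has its endpoints in $A$, and $\ve_1=\ve/d\leq2\ve^{\alpha/2}$. By maximality, the set $B=(A\cap I-a)/d\subset[0,1]$ satisfies
\be\label{fro}
\#(B\cap J)\leq|J|^{\alpha/2}\,\#B\quad\text{for intervals with }|J|\geq\ve_1 .
\ee
Consider the statement
\begin{itemize}
\item[$(S_m)$] there are $x_1,\dots,x_m\in[-1,1]$ and $n=O(1)$ such that each point of $[-1,1]$ is within $O(\ve_1)$ of $x_1\langle B\rangle_n+\dots+x_m\langle B\rangle_n$.
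\end{itemize}

{\it $(S_m)$ holds for $m=[8/\alpha]+1$.} Let $X$ be the sum of a uniform point of $B$ and an independent uniform point of $[0,\ve_1]$. By \eqref{fro}, $\mathbb P(X\in J)\leq2|J|^{\alpha/2}$ for all intervals $J$. Let $Y$ be the difference of two independent copies of $X$ and $\chi\geq0$ its characteristic function. For $|\xi|\geq1$,
$$
\frac12\int_{-1}^1\chi(x\xi)\,dx=\mathbb E\,\frac{\sin\xi Y}{\xi Y}
\leq\mathbb P(|Y|\leq|\xi|^{-1/2})+|\xi|^{-1/2}\lesssim|\xi|^{-\alpha/4}.
$$
Averaging over $[-1,1]^m$, we find $x_1,\dots,x_m$ with $\int(1+|\xi|)\prod_i\chi(x_i\xi)\,d\xi\lesssim1$. So for independent copies $Y_i$ of $Y$, the sum $\sum x_iY_i$ has an $O(1)$-Lipschitz density. This density is supported in $[-2m,2m]$ and is largest at $0$, since $\chi\geq0$. It is therefore positive on some $[-c,c]$ with $c\gtrsim1$. Every point of $[-c,c]$ is thus within $m\ve_1$ of $\sum x_i(B-B)$, and adding $\lceil1/c\rceil$ copies gives $(S_m)$.

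{\it $(S_m)$ implies $(S_{m-1})$ for $m\geq2$.} By pigeonhole there are integers $n_1,n_2$, not both zero and of modulus at most $2n$, with $(n+1)|n_1x_1+n_2x_2|\leq1$. Apply $(S_m)$ to the point $(n+1)(n_1x_1+n_2x_2)$ and subtract. Since $\langle B\rangle_n\subset[-n,n]$, we get
$$
\sum_i x_ib_i=O(\ve_1),\qquad b_i\in\langle B\rangle_{O(1)},\qquad\max(|b_1|,|b_2|)\geq1 .
$$
Say $|b_1|\geq1$. For $y\in[-1,1]$ write $y/b_1=\sum x_iy_i+O(\ve_1)$ with $y_i\in\langle B\rangle_n$. Then
$$
y=\sum_{i\geq2}x_i(b_1y_i-b_iy_1)+O(\ve_1),
$$
which is $(S_{m-1})$.

So $(S_1)$ holds, and there necessarily $|x_1|\geq1/(2n)$. Dividing by $x_1$, we see that each point of $[-1,1]$ is within $O(\ve_1)$ of $\langle B\rangle_n$. Finally $d^n\langle B\rangle_n\subset\langle A\rangle_{O(1)}$, and we take $q=d^n$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{P2}.}
Let $\g=\mathfrak{sl}_2(\mathbb R)$. Call an element of $G$ {\it available} if it lies in $W^\ell$. Call an operator on $\g$ available if it is a sum of at most $\ell$ terms $\pm\Ad w$ with $w\in W^\ell$, and a real number $s$ available if $s\,\Id$ is. Here $\ell$ depends only on $C$ and may increase from line to line, so boundedly many sums and products of available operators are available. Available elements have norm $\approx1$.

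\smallskip
{\it Step 1. Counting.}
A closed walk of length $2j$ in the Cayley tree of $\Gamma$ makes $j$ steps away from $1$, and these determine the others. With Cauchy-Schwarz, this gives $\max_g\mu^{(2j)}(g)=\mu^{(2j)}(1)\leq(2/R)^j$. Let $W_j$ consist of the elements of $W$ of length at most $2j$, and put $j_0=\lceil4\log(1/\beta)/\log R\rceil=o(L)$. Then
\be\label{count}
\#W_j\geq\beta(R/2)^j\geq R^{j/2}\qquad(j_0\leq j\leq L).
\ee
On the other hand, a commuting subset of $W_j$ lies in a cyclic group, so it has at most $4j+1$ elements.

\smallskip
{\it Step 2. A basis of available operators.}
For $g\in\Gamma$ put $Z(g)=\tr(g)(g-g^{-1})\in\g$. From $g+g^{-1}=\tr g$ one gets
$$
\ad Z(g)=2(\Ad g-\Ad g^{-1}).
$$
So $\ad Z(g)$ is available for $g\in W$. Since $\Gamma$ has no torsion, $\tr g\neq0$, and hence $g\in\mathbb R+\mathbb RZ(g)$. Words with the same $Z$ therefore commute, and $Z$ is at most $(4j+1)$-to-one on $W_j$.

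By Step 1 there are non-commuting $a,b\in W_{j_0}$. Put $Z_1=Z(a)$, $Z_2=Z(b)$, $Z_3=[Z_1,Z_2]$. The three operators $\ad Z_i$ are available. If the $Z_i$ were linearly dependent, $Z_1$ and $Z_2$ would span a solvable Lie algebra and have a common complex eigenvector. So would $a$ and $b$, which is impossible since they generate a non-abelian free group. Thus the $Z_i$ form a basis of $\g$. Their norms are $\lessapprox1$, and by \eqref{sep} their determinant has modulus at least $R^{-Dj_0}\approx1$.

In $\g$ one has $[Y,[Z,X]]=2\tr(YZ)X-2\tr(XY)Z$. In other words
\be\label{adad}
\ad Y\ad Z=2(\tr M)\Id-2M,\quad\text{where } MX=\tr(XY)Z .
\ee
These $M$ span $\mathrm{End}(\g)$, and the map $M\mapsto(\tr M)\Id-M$ is invertible. So the products $\ad Y\ad Z$ span $\mathrm{End}(\g)$, and by Cramer's rule every operator $\Psi$ on $\g$ can be written
\be\label{basis}
\Psi=\sum_{i,l=1}^3y_{il}\ad Z_i\ad Z_l,\qquad|y_{il}|\lessapprox\|\Psi\| .
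\ee

\smallskip
{\it Step 3. Many available numbers.}
For $Y_1,Y_2,Y_3\in\g$,
\be\label{central}
\sum_{\rm cyclic}\ad Y_1\,[\ad Y_2,\ad Y_3]=4\tr\big(Y_1[Y_2,Y_3]\big)\,\Id .
\ee
Indeed, the left side is alternating and trilinear, so it is $\tr(Y_1[Y_2,Y_3])$ times a fixed operator. That operator commutes with $\Ad G$, hence is scalar, and taking traces with \eqref{adad} gives the factor $4$.

Consequently the three numbers $4\tr(Z(g)[Z_i,Z_l])$, $i<l$, are available for $g\in W$. They determine $Z(g)$, because the $[Z_i,Z_l]$ span $\g$. For $j_0\leq j\leq L$, one of them therefore takes at least $(R^{j/2}/(4j+1))^{1/3}$ values on $W_j$. These values are of size $e^{O(j)}$, and they are $R^{-Dj}$-separated by \eqref{sep}. At least $R^{j/7}$ of them lie in one unit interval, and we subtract the smallest of these. Taking $j=[\gamma L/D]$ and $\alpha=1/(8D)$, we obtain, for each fixed $\gamma\in\,]0,1[$,
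\be\label{many}
\text{a $\delta^\gamma$-separated set of at least $\delta^{-\alpha\gamma}$ available numbers in $[0,1]$.}
\ee

\smallskip
{\it Step 4. Descent through the scales.}
Let $n_0$ be given by Lemma \ref{L1}, and set
$$
c_0=\frac1{200D},\qquad\ve=\delta^{c_0/(n_0+1)},\qquad\kappa=\ve^{\alpha/9}.
$$
We need three things.

(a) By \eqref{many} at scale $\ve$ and Lemma \ref{L1}, there is $q\in[\ve^{n_0},1]$ such that each point of $[-q,q]$ is within $q\kappa^3$ of an available number. Note that $q\kappa^3\geq\delta^{c_0}$.

(b) By \eqref{many} at scale $\kappa$, there is an available number $t$ with $\kappa\leq t\leq2\kappa^\alpha$.

(c) There is an available element $\exp X_0$ with $\frac12\delta^{1/20}\leq\|X_0\|\leq\delta^{c_0}$. For this take $j=[L/(20D)]$. By \eqref{count} and pigeonhole in $\mathbb R^4$, two distinct $w,w'\in W_j$ are within $O(4^jR^{-j/8})$ of each other. With \eqref{sep}, this gives $R^{-Dj}\leq\|w^{-1}w'-1\|\leq R^{-j/9}$, and we put $X_0=\log(w^{-1}w')$.

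Suppose that $v=\exp X$ and $\Phi=\sum\pm\Ad w_i$ are available, with $\|X\|\lesssim\delta^{c_0}$. Then so is
\be\label{lin}
\prod_iw_iv^{\pm1}w_i^{-1}=\exp(\Phi X+X'),\quad\text{where }\|X'\|\lessapprox\|X\|^2\lesssim q\kappa^3\|X\| .
\ee
Using this repeatedly with $\Phi=t\,\Id$, we get for each bounded $n$ an available element $\exp X_n$ with $\|X_n\|=(1+o(1))t^n\|X_0\|$.

Put $r_n=q\kappa t^n\|X_0\|$, and let $g=\exp Y\in B_{r_n}$. Then $Y=\Psi X_n$ for some operator $\Psi$ of norm $O(q\kappa)$. Its coefficients in \eqref{basis} lie in $[-q,q]$, since $\kappa$ is a fixed power of $\delta$. By (a) there is an available $\Phi$ with $\|\Phi-\Psi\|\lessapprox q\kappa^3$. Now \eqref{lin} provides an available $w$ with
$$
\|w^{-1}g-1\|\lessapprox q\kappa^3\|X_n\|\lesssim\kappa^2r_n\leq\kappa r_{n+1}.
$$
Thus $B_{r_n}\subset W^\ell B_{r_{n+1}}$. We have $r_0\geq\delta^{1/10}$, and by (b) $r_n\leq\delta$ for some $n$ depending only on $C$. This proves Proposition \ref{P2}.\hfill$\square$

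\section{\bf The spectral gap}

We now deduce Proposition \ref{P1}, after two lemmas. Let $e_n(\theta)=\pi^{-1/2}e^{2in\theta}$. For a probability measure $\sigma$ on $G$, put $\rho(\sigma)=\int\rho_g\,d\sigma(g)$ and let $\check\sigma$ be the image of $\sigma$ under inversion.

\begin{lemma}\label{L2}
If $\|f\|_2=1$ and $\hat f(n)=0$ for $|n|<N/2$, then for $K\geq1$
$$
\int_{\|g\|\leq K}|\langle\rho_gf,f\rangle|^2\,dg\lesssim K^8N^{-2/3}.
$$
\end{lemma}

\begin{proof}
Write $g=k_1a_tk_2$ with rotations $k_1,k_2$ and $a_t=\mathrm{diag}(e^t,e^{-t})$, $t\geq0$. Haar measure is a multiple of $\sinh(2t)\,dk_1\,dt\,dk_2$. By Parseval, the average of $|\langle\rho_gf,f\rangle|^2$ over $k_1,k_2$ is $\sum_{m,n}|\hat f(m)|^2|\hat f(n)|^2|c_{mn}(t)|^2$, where
$$
c_{mn}(t)=\langle\rho_{a_t}e_n,e_m\rangle=\frac1\pi\int_0^\pi(\tau')^{1/2}e^{2i(n\tau(\theta)-m\theta)}d\theta
$$
and $\tau'=(e^{-2t}\cos^2\theta+e^{2t}\sin^2\theta)^{-1}$. Here $\tau'\leq e^{2t}$ and $|\tau''|\geq4te^{-4t}|\sin2\theta|$.

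Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} bounds $\int ae^{i\varphi}$ over an interval by $O(\sup|a|\cdot\inf|\varphi''|^{-1/2})$ when $a$ is monotone. Apply it on the two intervals where $|\sin2\theta|\geq(Nt)^{-1/3}$ and estimate the rest trivially. This gives $|c_{mn}(t)|\lesssim e^{3t}(Nt)^{-1/3}$ for $|n|\geq N/2$. It remains to integrate over $t\leq\log K$.
\end{proof}

\begin{lemma}\label{L3}
Let $\phi\leq M$ be a continuous symmetric probability density on $G$ with $\|\phi*\phi\|_2^2\gtrapprox M$. There are a symmetric open set $\Lambda\ni1$ and a number $\frac12\geq\beta\approx1$ such that
\begin{itemize}
\item[(i)] $|\Lambda^\ell|\lessapprox1/M$ for each fixed $\ell$;
\item[(ii)] $(\check\sigma*\sigma)(\Lambda)\geq\beta$ whenever $\phi=\sigma'*\sigma$ with probability measures $\sigma,\sigma'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi=\phi*\phi\leq M$ and $\Omega=\{\psi>\frac12\|\psi\|_2^2\}$. Then $\Omega$ is symmetric, $|\Omega|\lessapprox1/M$, and
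$$
p:=\int_\Omega\psi\geq\frac1M\int_\Omega\psi^2\geq\frac{\|\psi\|_2^2}{2M}\gtrapprox1 .
$$
Give $G$ the probability measure $\mathbb P=\phi\,dg$, and join $a$ to $b$ if $a^{-1}b\in\Omega$. This graph has edge density $p$. Call a pair {\it bad} if its common neighbours have probability less than $p^2/32$. If $V$ is the set of neighbours of a random vertex, then
$$
\mathbb E\big[\mathbb P(V)^2-16\,(\mathbb P\times\mathbb P)(\text{bad pairs in }V^2)\big]\geq p^2/2 .
$$
So we may fix $V$ such that $\mathbb P(V)\geq p/2$ and at most $1/16$ of $V^2$ is bad. Let $A$ be the set of $a\in V$ that form a bad pair with at most a quarter of $V$. Then $\mathbb P(A)\geq\frac34\mathbb P(V)$.

Given $a,b\in A$, at least half of $V$ forms a bad pair with neither. Hence the triples $(x,y,z)$ for which $a,x,y,z,b$ is a path have probability at least $\frac p4(p^2/32)^2\approx1$. Their Haar measure, which equals $1_\Omega^{(4)}(a^{-1}b)$, is then $\gtrapprox M^{-3}$. Since $\int1_\Omega^{(4)}=|\Omega|^4$, the set $A^{-1}A$ lies in a set $\Omega_1$ with $|\Omega_1|\lessapprox1/M$. Also $|\Omega_1|\geq|A|\geq\mathbb P(A)/M$, so $|A|\approx|\Omega_1|\approx1/M$. Define
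$$
\beta=\frac{\|\phi*1_A\|_2^2}{2|A|},\qquad\Lambda=\{g:|A\cap gA|>\beta|A|\}.
$$
The function $\phi*1_A$ has mass at least $\mathbb P(A)|A|$ on $\Omega_1$, so $\beta\approx1$ by Cauchy-Schwarz. For $\sigma$ as in (ii),
$$
2\beta|A|\leq\|\sigma*1_A\|_2^2=\int|A\cap gA|\,d(\check\sigma*\sigma)(g)\leq\big(\beta+(\check\sigma*\sigma)(\Lambda)\big)|A| .
$$
This proves (ii).

For (i), fix $a\in A$ and let $w_1,\dots,w_\ell\in\Lambda$. Every choice of $c_i\in A\cap w_iA$ gives a factorization
$$
a^{-1}w_1\cdots w_\ell a=(a^{-1}c_1)(c_1^{-1}w_1c_2)\cdots(c_\ell^{-1}w_\ell a)
$$
into $\ell+1$ elements of $A^{-1}A$. The first $\ell$ partial products are translates of $c_1,\dots,c_\ell$. Hence $1_{\Omega_1}^{(\ell+1)}\geq(\beta|A|)^\ell$ on $a^{-1}\Lambda^\ell a$, and $|\Lambda^\ell|\leq|\Omega_1|^{\ell+1}(\beta|A|)^{-\ell}\lessapprox1/M$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{P1}.}
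The operator $Q=\rho(\mu)$ is self-adjoint, and its norm on $H^1$ is bounded by an absolute constant. Let $\Pi_n$ ($n\geq0$) be the projection on the frequencies $2^{n-1}\leq|m|<2^n$, with $\Pi_0$ the projection on constants. We claim that for fixed $\eta\in\,]0,1[$ and $\lambda$ small in terms of $C$ and $\eta$,
\be\label{dyadic}
\|Q\Pi_n\|\leq\eta\quad\text{for all }n\geq n_1(\lambda).
\ee

This is enough. The $H^1$ bound and self-adjointness give $\|\Pi_mQ\Pi_n\|\lesssim2^{-|m-n|}$. So \eqref{dyadic} implies $\|\Pi_mQ\Pi_n\|\lesssim\sqrt\eta\,2^{-|m-n|/2}$ for $n\geq n_1$. With $\Pi=\sum_{n<n_1}\Pi_n$ and $\eta$ a small absolute constant, Schur's test yields $\|Q(\Id-\Pi)\|\leq\frac12$. By \eqref{gens},
$$
\tfrac12\|f\|_2-\|\Pi f\|_2\leq\|f-Qf\|_2\leq(2R+1)\max_i\|f-\rho_{h_i}f\|_2 ,
$$
as required.

Suppose that \eqref{dyadic} fails along a sequence $\lambda\to0$. For each $\lambda$ choose $N=2^n$ and a unit vector $f=\Pi_nf$ with $\|Qf\|_2>\eta$. We take $N$ so large that \eqref{seq} holds with $\delta=N^{-2}$. Let $P$ be the uniform probability density on $B_\delta$, and put
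$$
\nu=\mu^{(L)}*P*P*\mu^{(L)},\qquad\phi_i=\nu^{(2^i)},\qquad M_i=\|\phi_i\|_\infty .
$$
The $M_i$ do not increase, $M_0\lesssim\delta^{-3}$, and $M_{i+1}=\|\phi_i\|_2^2$ by symmetry. Let $i_1\to\infty$ be the largest integer with $2^{i_1}\leq\sqrt{\log R}$. Then $c^{2^{i_1}L}\approx1$ for every constant $c>0$. In particular $\|g\|\lessapprox1$ on the support of $\phi_i$ for $i\leq i_1$.

We first bound $M_i$ from below. By the spectral theorem, $\|Q^Lf\|_2\geq\eta^L\approx1$. Also
$$
\|\rho(P)Q^Lf-Q^Lf\|_2\lesssim\delta\|Q^Lf\|_{H^1}\lessapprox\delta N=\delta^{1/2}.
$$
Hence $\langle\rho(\nu)f,f\rangle=\|\rho(P)Q^Lf\|_2^2\geq\eta^{2L}/4$. As $\rho(\nu)\geq0$, it follows for $i\leq i_1$ that $\langle\rho(\phi_i)f,f\rangle\geq(\eta^{2L}/4)^{2^i}\approx1$. By Cauchy-Schwarz and Lemma \ref{L2},
$$
1\lessapprox\int|\langle\rho_gf,f\rangle|^2\phi_i(g)\,dg\lessapprox M_iN^{-2/3},
$$
that is, $M_i\gtrapprox\delta^{-1/3}$.

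Since $1\leq M_{i_1}\leq M_0\lesssim\delta^{-3}$, some $i\leq i_1-2$ satisfies
$$
\|\phi_i*\phi_i\|_2^2=M_{i+2}\geq\delta^{O(1/i_1)}M_i\approx M_i .
$$
Lemma \ref{L3}, applied to $\phi_i$, gives a set $\Lambda$ with
\be\label{small}
|\Lambda^\ell|\lessapprox\delta^{1/3}\quad\text{for each fixed }\ell .
\ee
By (ii) with $\sigma=\mu^{(j)}$, $j\leq L$, the set $W$ of words of length at most $2L$ in $\Lambda$ satisfies the hypotheses of Proposition \ref{P2}. So $B_{\delta^{1/10}}\subset W^\ell B_\delta$ with $\ell$ fixed.

By (ii) with $\sigma=P*\mu^{(L)}$, we have $\nu(\Lambda)\geq\beta$. Hence there are words $w,w'$ of length at most $L$ such that $U=\Lambda\cap wB_{3\delta}w'$ has measure $\gtrapprox\delta^3$. Note that $U\subset B_{\delta'}ww'$ with $\delta'=3\cdot4^L\delta\approx\delta$. Take a maximal set $F\subset W^\ell$ for which the sets $gB_{\delta'}$, $g\in F$, are disjoint. Then $B_{\delta^{1/10}}\subset FB_{5\delta'}$, so $\#F\gtrapprox\delta^{3/10-3}$. The sets $gU$, $g\in F$, are disjoint and lie in $\Lambda^{\ell+1}$. Therefore $|\Lambda^{\ell+1}|\gtrapprox\delta^{3/10}$, contradicting \eqref{small}. This proves \eqref{dyadic} and Proposition \ref{P1}.\hfill$\square$

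\section{\bf Regularity of the density of states}

From now on $\lambda$ is fixed and functions are real valued. The function $\mathcal N$ is locally constant outside $[-2-\lambda,2+\lambda]$. So it suffices to prove that it is $C^k$ in the interior of each interval
$$
J=[E_0-3\lambda,E_0+3\lambda],\qquad|E_0|\leq2-\lambda .
$$
Unless indicated otherwise, constants may depend on $\lambda$, $k$ and $J$, but not on $E\in J$.

The matrix $g_0=\left(\begin{smallmatrix}E_0&-1\\1&0\end{smallmatrix}\right)$ preserves the quadratic form $x^2-E_0xy+y^2$, which is at least $\lambda x^2/2$. For $E\in J$ we have $(g_\pm-g_0)(x,y)=((E-E_0\pm\lambda)x,0)$. Choose $S\in G$ carrying this form to a multiple of the Euclidean one. Then
\be\label{near}
\|\tilde g_\pm\|\leq1+6\lambda^{1/2},\quad\text{where }\tilde g_\pm=Sg_\pm S^{-1}.
\ee

Lift $\tau_{g_\pm}$ to $\mathbb R$ so that $\pi/2\mapsto\pi$, and let $\theta_n$ be the image of a point under $n$ independent random choices of these lifts. By Sturm oscillation, $\frac1n\mathbb E\,\theta_n\to\pi(1-\mathcal N(E))$; see \cite[Ch.~4]{Te}, or \cite[\S2]{Ha} for this normalization. Conjugating by a lift of $\tau_S$ does not change the limit. Denote the conjugated lifts by $\tau_{E,\pm}$ and put
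$$
T_Eu=\tfrac12\sum_\pm u\circ\tau_{E,\pm},\qquad
\varphi_E(\theta)=\tfrac12\sum_\pm\big(\tau_{E,\pm}(\theta)-\theta\big).
$$
The function $\varphi_E(\theta)$ is smooth on $J\times\mathbb T$, and
\be\label{rot}
\pi(1-\mathcal N(E))=\lim_{n\to\infty}\frac1n\sum_{j<n}(T_E^j\varphi_E)(0).
\ee

\begin{lemma}\label{L4}
Let $\lambda$ be small in terms of $C$ and $k$, and let $1\leq s\leq k+2$ be an integer. For $E\in J$ and $\psi\in H^s(\mathbb T)$ there are $u\in H^s(\mathbb T)$ and $c\in\mathbb R$ with
$$
u-T_Eu+c=\psi,\qquad|c|+\|u\|_{H^s}\lesssim\|\psi\|_{H^s}.
$$
\end{lemma}

\begin{proof}
Let $u\in H^s$ and $v=\partial_\theta^su$. For $g=\tilde g_\pm$,
$$
\partial_\theta^s(u\circ\tau_g)=(\tau_g')^{s-1/2}\rho_g^{-1}v+\text{terms of lower order in }u .
$$
By \eqref{near}, $|(\tau_g')^{s-1/2}-1|\leq C_k\lambda^{1/2}$, where $C_k$ depends only on $k$. Since $\langle v-\rho_g^{-1}v,v\rangle=\frac12\|v-\rho_gv\|_2^2$, we get
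$$
\langle\partial_\theta^s(u-T_Eu),v\rangle\geq\tfrac14\sum_\pm\|v-\rho_{\tilde g_\pm}v\|_2^2-C_k\lambda^{1/2}\|v\|_2^2-O(\|u\|_{H^{s-1}}\|v\|_2).
$$
Apply Proposition \ref{P1} to $\rho_S^{-1}v$. Integration by parts shows that $\|\Pi\rho_S^{-1}v\|_2\lesssim\|u\|_2$, so by \eqref{h}
$$
\sum_\pm\|v-\rho_{\tilde g_\pm}v\|_2^2\geq\frac{\lambda^{2/5}}{144}\|v\|_2^2-O(\|u\|_2^2).
$$
For small $\lambda$, the gain $\lambda^{2/5}$ outweighs the loss $C_k\lambda^{1/2}$. Interpolating $H^{s-1}$ between $L^2$ and $H^s$, we obtain $c_1>0$ such that
\be\label{coer}
\langle u-T_Eu,u\rangle_{H^s}\geq c_1\|u\|_{H^s}^2-O(\|u\|_2^2).
\ee
So $\Id-T_E$ is a compact perturbation of a coercive operator on $H^s$. Hence $A_Eu=u-T_Eu+\int u$ defines a Fredholm operator of index $0$.

We check that $A_E$ is injective. Let $A_Eu=0$. The function $u$ is continuous, and evaluating at a maximum and at a minimum gives $\int u=0$. Thus $u=T_Eu$. The set where $u$ is maximal and the set where it is minimal are then nonempty, closed, and mapped into themselves by $\tilde g_\pm$. We claim that all such sets $F$ have a point in common.

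If $\tilde g_+$ and $\tilde g_-$ are both elliptic, they are conjugate to rotations and map $F$ onto itself. Then $F$ is invariant under the parabolic element $Sh_1S^{-1}$ and contains its fixed point. Otherwise, under iteration of one of $\tilde g_\pm$, all points but at most one converge to the same point $\theta_*$. The set $F$ is not a singleton, since $h_1$ and $h_2$ have no common fixed point. So $\theta_*\in F$. This proves the claim. Hence $u$ is constant, and $u=0$.

Thus $A_E$ is invertible. If $\|A_E^{-1}\|$ were unbounded on $J$, there would be $E_n\to E$ and unit vectors $u_n\in H^s$ with $A_{E_n}u_n\to0$ in $H^s$. A subsequence of $u_n$ converges uniformly to some $u\in H^s$ with $A_Eu=0$. Then $u=0$, which contradicts \eqref{coer} for $u_n$. Finally take $u=A_E^{-1}\psi$ and $c=\int u$.
\end{proof}

\noindent{\bf Proof of the Theorem.}
Let $E,E+t\in J$. Put $\varphi_j=\frac1{j!}\partial_E^j\varphi_E$ and $D_i=\frac1{i!}\partial_E^iT_E$. By the chain rule, $D_i$ is bounded from $H^s$ to $H^{s-i}$. For $j=0,\dots,k$ in turn, use Lemma \ref{L4} to solve
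$$
u_j-T_Eu_j+c_j=\varphi_j+\sum_{i=1}^jD_iu_{j-i},\qquad\|u_j\|_{H^{k+2-j}}\lesssim1 .
$$
Then $u_j$ is bounded in $C^{k+1-j}$, so
$$
T_{E+t}u_j=\sum_{i\leq k-j}t^iD_iu_j+O(|t|^{k+1-j})
$$
uniformly on $\mathbb T$. With $u=\sum_jt^ju_j$, comparing powers of $t$ gives
$$
\varphi_{E+t}=u-T_{E+t}u+\sum_{j=0}^kc_jt^j+O(|t|^{k+1}).
$$
Insert this in \eqref{rot} at energy $E+t$. The terms in $u$ telescope, and $T_{E+t}$ is a contraction of $L^\infty$ fixing the constants. Therefore
$$
\pi(1-\mathcal N(E+t))=\sum_{j=0}^kc_j(E)t^j+O(|t|^{k+1}),
$$
uniformly for $E,E+t\in J$. So $\mathcal N$ is continuous on $J$, and its differences of order $k+1$ with step $t$ are $O(|t|^{k+1})$. Its distributional derivative of order $k+1$ is thus bounded in the interior of $J$, and $\mathcal N$ is $C^k$ there.\hfill$\square$

\section{\bf Concluding remarks}

1. The exponent $1/5$ in \eqref{gens} and Proposition \ref{P1} can be replaced by any $\tau\in\,]0,1[$, with $D$ depending on $C$ and $\tau$. Lemma \ref{L4} needs $\tau<1/4$, because of the error $\lambda^{1/2}$ in \eqref{near}. Away from $\pm2$ that error is $O(\lambda)$ and $\tau<1/2$ suffices, as in \cite{B3}.

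2. A product theorem concerns arbitrary sets under non-concentration hypotheses, which must then be checked at each stage of the flattening. Proposition \ref{P2} is less general. It deals only with exact words, for which every non-degeneracy condition reduces to the non-vanishing of a polynomial and hence to \eqref{sep}. This accounts for much of the saving.

3. Hypothesis (0.3) is used only for freeness, and (0.2) only for \eqref{sep}. The argument does not settle whether the Theorem holds for all small $\lambda$.

\end{document}
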